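\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Curvature-adapted isoparametric hypersurfaces]{Curvature-adapted isoparametric hypersurfaces of compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C40, 53C35.}


\keywords{Curvature-adapted hypersurfaces, isoparametric hypersurfaces, focal points}

\begin{abstract}
Murphy's extension of a theorem of Cartan says that a curvature-adapted hypersurface of a compact symmetric space is isoparametric exactly when its shape operator and its normal Jacobi operator have constant eigenvalues. We give a short local proof: the focal distances confine all these eigenvalues to a countable set, and continuity makes them constant. As a supplement, we construct a global isoparametric function when the hypersurface is closed and the ambient space is of compact type.
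\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a connected hypersurface of a compact symmetric space $\overline{M}$, with a locally defined unit normal field $\xi$. Each tangent space of $M$ carries two self-adjoint operators, the shape operator and the normal Jacobi operator
$$
A_\xi X=-\overline{\nabla}_X\xi,\qquad K_\xi X=\overline{R}(X,\xi)\xi .
$$
Our sign convention makes $K_\xi$ nonnegative. One calls $M$ \emph{curvature-adapted} if the two operators commute everywhere. Each $T_pM$ then has an orthonormal basis $E=\{e_1,\dots,e_n\}$ with
$$
A_\xi e_i=\lambda_ie_i,\qquad K_\xi e_i=\kappa_i^2e_i,\qquad \kappa_i\geq 0 .
$$

\begin{defn}\label{def}
The hypersurface $M$ is \emph{isoparametric} if, near each of its points, all sufficiently close parallel hypersurfaces $M_t$ have constant mean curvature.
\end{defn}

Cartan \cite{cartan} proved that in a real space form this condition amounts to constancy of the principal curvatures. By work of Wang \cite{wang1}, the equivalence fails in $\mathbb{C}P^n$, but survives there for curvature-adapted hypersurfaces. Ge, Tang and Yan \cite{gty} treated curvature-adapted hypersurfaces of all rank one symmetric spaces. In higher rank the $\kappa_i$ depend on the direction of $\xi$, so their constancy has to be proved as well. The general statement is the main theorem of Murphy \cite[Theorem 1.3]{murphy}.

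\begin{thm}\label{main}
A connected curvature-adapted hypersurface of a compact symmetric space is isoparametric if and only if the eigenvalues of $A_\xi$ and of $K_\xi$ are constant. In that case the list of pairs $(\lambda_i,\kappa_i)$ attached to $E$ is constant, up to order.
\end{thm}

The argument in \cite{murphy} compares the mean curvatures along two normal geodesics. It expands sums of cotangents in series, matches their singular terms inductively, and then moves to another parallel hypersurface in order to compare the $\kappa_i$. Our proof needs none of these steps, because it never asks which focal point belongs to which eigenvector. It uses only that there are countably many focal distances, and that two of them suffice to express $\lambda_i$ and $\kappa_i$.

The closest earlier argument is that of Ge, Qian and Tang \cite[Section 2.4]{gqt}, and the idea of combining a countable set of possible values with continuity appears there. They consider compact equifocal hypersurfaces in simply connected spaces of rank one. The $\kappa_i$ are then known in advance to be constant, and the focal distances are supplied by the structure theory of Terng and Thorbergsson \cite{tt}. What we add is that the \emph{differences} of focal distances control the $\kappa_i$. This removes the restriction on the rank, and no structure theory or completeness is required. The connection between mean curvature and focal distances is well known; see Heintze, Liu and Olmos \cite{hlo}. Related uses of the Jacobi determinant and of continuity, in products of space forms, occur in \cite{cly} and \cite{lty}.

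The whole proof of Theorem \ref{main} is in Section 2. Section 3 is a supplement on the global version of Definition \ref{def}.

\section{Isoparametric hypersurfaces}

Two meanings of the word isoparametric are in use. A nonconstant smooth function $f$ is called isoparametric if
$$
\|df\|^2=b(f),\qquad \Delta f=a(f),
$$
with $b$ smooth and $a$ continuous. The global definition, adopted in \cite{murphy}, asks that $M$ be a level set of such a function on $\overline{M}$. Definition \ref{def} is called weakly isoparametric there.

The global condition implies ours. Near a regular level $f=c$, the signed distance to that level is $r=\int_c^f du/\sqrt{b(u)}$. So the mean curvature $-\Delta r$ of the parallel hypersurfaces depends on $r$ alone. If critical levels are admitted, one uses Wang's theorem \cite{wang2}: on a connected complete manifold only the extreme levels of $f$ can be critical, these are smooth submanifolds, and the regular levels are tubes around them. Thus the ``only if'' part of Theorem \ref{main} covers both definitions.

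For the ``if'' part, \cite{murphy} appeals to the Riccati equation, which gives the property in Definition \ref{def}. The global property does not follow in general, even for closed $M$. A small round circle in a flat square torus has constant $\lambda_1$ and $\kappa_1$. If it were a level of an isoparametric function on the torus, the levels outside it would be the sets at constant distance from it, and some of these have corners. Proposition \ref{global} will show that this obstruction disappears in spaces of compact type.

\begin{proof}[Proof of Theorem \ref{main}]
Since $M$ is connected, we may work in a small connected open subset. Put $\Phi_t(p)=C_p(t)=\exp_p(t\xi_p)$, and extend $E$ by parallel translation along $C_p$. As $\overline{R}$ is parallel, the Jacobi equation gives
\begin{equation}\label{jacobi}
d\Phi_t(e_i)=y_i(t)e_i(t),\qquad
y_i(t)=
\begin{cases}
\cos\kappa_it-\dfrac{\lambda_i}{\kappa_i}\sin\kappa_it, & \kappa_i>0,\\[2mm]
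1-\lambda_it, & \kappa_i=0.
\end{cases}
\end{equation}
The principal curvatures of $M_t$ at $C_p(t)$ are $-y_i'/y_i$. Their sum is $-D_p'/D_p$, where
$$
D_p(t)=y_1(t)\cdots y_n(t).
$$
Since $D_p$ is real analytic on $\mathbb{R}$ and $D_p(0)=1$, it follows that \emph{$M$ is isoparametric if and only if the function $D_p$ does not depend on $p$.}

Next, \emph{if the pairs $(\lambda_i,\kappa_i)$ at all points lie in one countable set, then their list is constant up to order.} Indeed, the characteristic polynomial of $A_\xi+\sqrt{-1}\,K_\xi$ has roots $\lambda_i+\sqrt{-1}\,\kappa_i^2$. Its coefficients are then continuous functions with countably many values on a connected manifold, so they are constant.

Suppose that $A_\xi$ and $K_\xi$ have constant eigenvalues. Only finitely many pairs are possible, so their list is constant. By \eqref{jacobi}, $D_p$ does not depend on $p$.

Suppose conversely that $D_p=D$ for all $p$. The zero set $Z$ of $D$ is countable, and it contains the zeros of every factor $y_i$ at every point. If $\kappa_i>0$, then $y_i$ has two consecutive zeros $z<z'$, and
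$$
\kappa_i=\frac{\pi}{z'-z},\qquad \lambda_i=\kappa_i\cot\kappa_iz,\qquad z,z'\in Z.
$$
If $\kappa_i=0$, then $\lambda_i=0$ or $1/\lambda_i\in Z$. All pairs therefore lie in one countable set, and their list is constant.
\end{proof}

\begin{rem}
Connectedness is essential, because $D_p$ does not determine the eigenvalues at $p$. Consider $S^2\times S^3$ with radii $\frac12$ and $1$. The product of an equator with $S^3$ has $D=\cos 2t$. The product of $S^2$ with the minimal Clifford torus has $D=(\cos t-\sin t)(\cos t+\sin t)$, which is the same function. Yet only the first hypersurface is totally geodesic.
\end{rem}

\section{Global isoparametric functions}

We now pass from the local property to the global one. This step is not carried out in \cite{murphy}, and nothing above depends on it. We assume $M$ closed, as any level set must be.

\begin{propn}\label{global}
Let $M$ be a closed, connected, embedded, curvature-adapted hypersurface of a symmetric space $\overline{M}$ of compact type. If $A_\xi$ and $K_\xi$ have constant eigenvalues, then $M$ is a level set of an isoparametric function on $\overline{M}$.
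\end{propn}

For simply connected $\overline{M}$ this is essentially the decomposition into two disc bundles of Terng and Thorbergsson \cite[Theorem 1.6]{tt}. We recover it by a standard covering argument and then pass to quotients.

\begin{proof}
\emph{The simply connected case.} Here $M$ has a global unit normal, and by Theorem \ref{main} the functions $y_i$ do not depend on $p$. The Ricci curvature is positive, so some $\kappa_i$ is positive and $D$ has consecutive zeros $t_1<0<t_2$. By \eqref{jacobi}, the map $\Phi(p,t)=\Phi_t(p)$ is a local diffeomorphism on $M\times(t_1,t_2)$.

Fix $j\in\{1,2\}$. The map $\Phi_{t_j}$ has constant rank $n-m$ for some $m\geq1$. Call the components of its fibres \emph{leaves}; they are closed $m$-manifolds. The map $v(p)=C_p'(t_j)$ embeds $M$ in the unit tangent bundle of $\overline{M}$, since it is $\xi$ followed by the geodesic flow. By \eqref{jacobi}, $v(p)$ is orthogonal to the image of $d\Phi_{t_j}$ at $p$.

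By the rank theorem, $\Phi_{t_j}$ maps a small neighbourhood $U$ of any point submersively onto a submanifold $Q$ of codimension $m+1$. In particular the image of $d\Phi_{t_j}$ is locally constant, hence constant, along each leaf. So $v$ embeds each leaf meeting $U$ into a unit normal $m$-sphere of $Q$. The image is open and compact, so it is the whole sphere. Thus the unit normal bundle of $Q$ lies in $v(M)$, and it is open there because both have dimension $n$. Moreover
\begin{equation}\label{tube}
\Phi_t(p)=\exp\big((t-t_j)v(p)\big).
\end{equation}

Form a compact connected Hausdorff space $Y$ from $M\times[t_1,t_2]$ by collapsing each leaf at either end to a point. Near a collapsed leaf, $(p,t)\mapsto(t-t_j)v(p)$ identifies $Y$ with a normal disc bundle of $Q$, and $\Phi$ with its normal exponential map. Hence $\Phi$ induces a local homeomorphism $Y\to\overline{M}$. It is a covering by compactness, and therefore a homeomorphism.

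We may consequently define a function $f$ on $\overline{M}$ by
\begin{equation}\label{f}
f(\Phi_t(p))=\cos\omega(t-t_1),\qquad \omega=\frac{\pi}{t_2-t_1},
\end{equation}
for $t_1\leq t\leq t_2$, and $M$ is one of its levels. It is smooth also at $t=t_j$, where it is a smooth function of the squared normal distance $(t-t_j)^2$. Clearly $\|df\|^2=\omega^2(1-f^2)$. Since $\Delta t=D'(t)/D(t)$ for $t_1<t<t_2$, the function $\Delta f$ is constant on each regular level, and by continuity on each level. So $\Delta f=a(f)$ with $a$ continuous.

\emph{The general case.} The universal cover $N$ of $\overline{M}$ is compact. Apply the construction to a component $M'\subset N$ of the preimage of $M$, keeping the same notation. We shall show that $f\circ\sigma=\pm f$ for every deck transformation $\sigma$.

First, $A_\xi$ vanishes on $\mathcal{E}=\ker K_\xi$. Indeed, the antipodal maps of the leaves define diffeomorphisms $\iota_j$ of $M'$, and \eqref{tube} gives $\Phi_{2t_j-t}=\Phi_t\circ\iota_j$. So \eqref{f} holds for all real $t$, and the volume $|D(t)|\operatorname{vol}(M')$ of $\Phi_t$ is periodic. There are arbitrarily large $t$ at which all the $y_i$ with $\kappa_i>0$ are close to $1$. Since $D$ is bounded, it can have no factor $1-\lambda_it$ with $\lambda_i\neq0$.

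It follows that $\xi$ is parallel in $N$ along curves tangent to $\mathcal{E}$. The same is then true of $\mathcal{E}$, because $\overline{R}$ is parallel. Hence $\mathcal{E}$ is integrable, with complete integral manifolds that are totally geodesic in $N$. Let $\mathfrak{a}\subset T_pN$ be tangent to a maximal flat containing $C_p$. Every $X\in\mathfrak{a}$ orthogonal to $\xi_p$ lies in $\mathcal{E}$, so
\begin{equation}\label{flat}
\exp_pX\in M',\qquad \exp_p(X+t\xi_p)=\Phi_t(\exp_pX).
\end{equation}

The transvections of $N$ are flows of Killing fields lifted from $\overline{M}$, so $\sigma$ commutes with the group $G$ that they generate. The isotropy group $G_p$ therefore fixes $\sigma p$. Every $G_p$-orbit meets the flat $\exp_p\mathfrak{a}$, so $\sigma p=\exp_p(X+s\xi_p)$ for some $X$ as above and some $s\in\mathbb{R}$. Applying the transvections along $C_p$, we get $\sigma C_p(t)=\exp_p(X+(s+t)\xi_p)$. By \eqref{f} and \eqref{flat}, the function $h=f\circ\sigma$ satisfies
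$$
h(C_p(t))=\cos\omega(t+s-t_1).
$$
Since $\|dh\|^2=\omega^2(1-h^2)$, the gradient of $h$ is tangent to every normal geodesic. Such geodesics pass through $C_p(t_1)$ in at least two independent directions, so the gradient vanishes there and $\sin\omega s=0$. Thus $h=\pm f$ along $C_p$. The sign equals $h(C_p(t_1))$, so it is continuous in $p$ and hence constant.

If the sign is positive for every $\sigma$, then $f$ descends to the required function on $\overline{M}$. Otherwise some $\sigma$ interchanges the levels $f=c$ and $f=-c$ for all $c$, and $a$ is odd. Then $f^2$ descends and has $M$ as a level set. It is isoparametric, because
$$
\|d(f^2)\|^2=4\omega^2f^2(1-f^2),\qquad \Delta(f^2)=2fa(f)+2\omega^2(1-f^2),
$$
and $fa(f)$ is a continuous function of $f^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cartan} \'E. Cartan, \emph{Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante}, Ann. Mat. Pura Appl. \textbf{17} (1938), 177--191.

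\bibitem{cly} J. Chen, X. Liu and W. Yang, \emph{Isoparametric submanifolds in products of space forms}, arXiv:2609.37739.

\bibitem{gqt} J. Ge, C. Qian and Z. Tang, \emph{Finiteness theorems for equifocal hypersurfaces}, arXiv:1201.2051.

\bibitem{gty} J. Ge, Z. Tang and W. Yan, \emph{A filtration for isoparametric hypersurfaces in Riemannian manifolds}, arXiv:1102.1126.

\bibitem{hlo} E. Heintze, X. Liu and C. Olmos, \emph{Isoparametric submanifolds and a Chevalley-type restriction theorem}, in: Integrable Systems, Geometry, and Topology, AMS/IP Stud. Adv. Math. \textbf{36} (2006), 151--190.

\bibitem{lty} H. Li, R. Tan and Z. Yao, \emph{Complete classification of isoparametric hypersurfaces in $\mathbb{H}^m\times\mathbb{H}^n$}, arXiv:2609.34876.

\bibitem{murphy} T. Murphy, \emph{Curvature-adapted submanifolds of symmetric spaces}, Indiana Univ. Math. J. \textbf{61} (2012), 831--847; arXiv:1102.4756.

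\bibitem{tt} C.-L. Terng and G. Thorbergsson, \emph{Submanifold geometry in symmetric spaces}, J. Differential Geom. \textbf{42} (1995), 665--718.

\bibitem{wang1} Q.-M. Wang, \emph{Isoparametric hypersurfaces in complex projective spaces}, in: Proc. 1980 Beijing Symposium on Differential Geometry and Differential Equations, Vol. 3, Science Press, Beijing, 1509--1523.

\bibitem{wang2} Q.-M. Wang, \emph{Isoparametric functions on Riemannian manifolds. I}, Math. Ann. \textbf{277} (1987), 639--646.

\end{thebibliography}

\end{document}
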